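\documentstyle[preprint,prl,aps]{revtex}

\begin{document}

\title{Ballistic aggregation in one dimension: exact solution at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass distribution of one-dimensional ballistic aggregation, started from equally spaced particles with Maxwellian momenta, is obtained exactly for every time $t$. It is expressed through a Fredholm determinant which solves the cylindrical Korteweg--de Vries equation in the variable $1/t^2$. From this equation, Frachebourg's long time formula is proved to have a relative error $O(1/t)$ for all masses up to order $t^{2/3}$, single particles included, and the $1/t$ term is computed. The long time formula fails for masses of order $t$, where the crossover function is found explicitly.
\end{abstract}

In ballistic aggregation, point masses travel on a line at constant velocity and fuse whenever they meet, with conservation of mass and momentum. Randomness enters only through the initial state, but the collisions correlate neighboring aggregates. The model is one of the few in which such correlations can be followed without approximation.

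Carnevale, Pomeau and Young \cite{cpy} predicted that the typical mass grows as $t^{2/3}$. Martin and Piasecki \cite{mp} reduced the problem to a Brownian motion which must pass above a discrete set of points on a parabola. Frachebourg \cite{f} solved the long time limit, in which these points merge into a continuous barrier. With the normalization $\int_0^\infty MF\,dM=1$ of \cite{fm}, his scaling function is
\begin{equation}
F(M)=2M\,{\cal I}(M){\cal H}(M),\quad
{\cal I}(M)=\sum_{k\ge1}e^{-\omega_kM},\quad
{\cal H}(M)={1\over2\pi i}\int_{c-i\infty}^{c+i\infty}{e^{-Mz}\,dz\over{\rm Ai}^2(z)},
\label{F}
\end{equation}
where $-\omega_k$ are the zeros of the Airy function and $c>-\omega_1$. The function ${\cal H}$ is positive and ${\cal H}(0)=1$. Frachebourg, Martin and Piasecki \cite{fmp} then showed that all distributions of neighboring aggregates are products of two functions, which they evaluated in the same limit. To my knowledge, the particle system has not been solved at finite time, and the corrections to (\ref{F}) have not been found.

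Formula (\ref{F}) also describes the shocks of the inviscid Burgers equation with white noise data \cite{fm}, a problem solved earlier in another language by Groeneboom \cite{gr}. Menon and Srinivasan \cite{ms} put the kinetics of shocks in Lax form and remarked that Groeneboom's solution, which involves $-2(\ln{\rm Ai})''$, is reminiscent of inverse scattering. Separately, determinants of Airy kernels with bounded weights are known to solve the Korteweg--de Vries (KdV) equation and its cylindrical version \cite{ccr}.

In this letter, I solve the particle system of \cite{f} at every time, Eq.~(\ref{main}), and show that it is governed by the cylindrical KdV equation, Eq.~(\ref{kdv}). Formula (\ref{F}) corresponds to a self-similar solution of that equation. A stability estimate around this solution gives the first correction to scaling, Eq.~(\ref{shift}), and the breakdown of scaling at large masses, Eq.~(\ref{cross}).

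The method is to keep the barrier discrete. The Cameron--Martin transformation, which removes the continuous parabola in \cite{mp,f,gr}, is just as exact for a single step of the discrete problem.

Particle $i$ has mass $m$ and starts at $(2i-1)m$. The momenta are independent centered Gaussians of variance $2m$. These are the conventions of \cite{f}, and any other density and temperature are reached by a change of units. Let $p_n(t)$ be the probability that particles $1,\dots,n$ form one complete aggregate at time $t$. It is also the number of $n$-particle aggregates per initial particle. I set
\begin{equation}
h={m\over t^{2/3}},\qquad \lambda=h^{3/2}={m^{3/2}\over t},\qquad M=nh,\qquad p_n(t)=h^2F_h(M).
\end{equation}
The mass distribution of \cite{f} is then $\rho(nm,t)={1\over2}t^{-4/3}F_h(M)$.

Measure masses and lengths in units of $t^{2/3}$ and momenta in units of $t^{1/3}$. The cumulated initial momentum is a two-sided Brownian motion $P(\tau)$, of variance $2|\tau|$, observed at the multiples of $h$. Let $2\xi=M+P(M)/M$ be the position reached at time $t$ by the freely moving center of mass of particles $1,\dots,n$. By the criterion of \cite{mp,f}, these particles form one complete aggregate if and only if, up to an event of probability zero,
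\begin{equation}
P(\tau)+\tau^2-2\xi\tau>0\quad\mbox{for all multiples $\tau$ of $h$ other than $0$ and $M$.}
\label{crit}
\end{equation}

The solution is built on the operator $K$ on $L^2(0,\infty)$ with kernel
\begin{equation}
K(x,y)={1\over\sqrt{4\pi h}}\exp\left(-{(x-y)^2\over4h}-{h(x+y)\over2}+{h^3\over12}\right).
\label{K}
\end{equation}
This kernel is positive definite, continuous, and integrable on the diagonal, so $K$ is of trace class. I write its eigenvalues as $e^{-h\omega_k(h)}$. The largest one is simple because $K(x,y)>0$, and it is at most $e^{h^3/12}$. Define
\begin{equation}
{\cal I}_h(M)={\rm Tr}\,K^n=\sum_{k\ge1}e^{-\omega_k(h)M},
\end{equation}
and, for ${\rm Re}\,z>-\omega_1(h)$,
\begin{equation}
U_h(z)=-2{d^2\over dz^2}\ln\det(1-e^{-hz}K)=h\sum_{n\ge1}2M{\cal I}_h(M)e^{-zM}.
\label{U}
\end{equation}
In the $n$-fold integral giving ${\rm Tr}\,K^n$, single out the smallest coordinate $x$, which can be done in $n$ ways, and subtract it from all coordinates. This extracts a factor $e^{-nhx}$, whence
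\begin{equation}
{\cal I}_h(M)=nK^n(0,0)\int_0^\infty e^{-nhx}dx=K^n(0,0)/h.
\label{trace}
\end{equation}

Consider now $Q(\tau)=x+P(\tau)+\tau^2+2\nu\tau$, and put $E_\nu(x)=e^{\nu x-\nu^3/3}$. Expanding the square shows that the density of $Q(h)$ at $y$ is
\begin{equation}
{1\over\sqrt{4\pi h}}e^{-(y-x-2\nu h-h^2)^2/4h}=K(x,y){E_{\nu+h}(y)\over E_\nu(x)}.
\label{step}
\end{equation}
The next step is the same with $\nu+h$ in place of $\nu$, so the factors $E$ telescope. For $x\ge0$, let $S(\nu,x)$ be the probability that $Q$ is positive at $h,2h,\dots$, and set
\begin{equation}
g(\nu,x)=E_\nu(x)S(\nu,x),\qquad {\cal J}_h(\nu)=h^{-1/2}g(\nu,0).
\end{equation}

For given $\xi$, the constraints (\ref{crit}) for $\tau<0$ and $\tau>M$ have probabilities $S(\xi,0)$ and $S(M-\xi,0)$. By (\ref{step}), the middle part has weight $K^n(0,0)e^{-\xi^3/3-(M-\xi)^3/3}\,dP$, where $P=P(M)$ and $dP=2M\,d\xi$. With (\ref{trace}), the joint distribution of mass and momentum is therefore
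\begin{equation}
F_h(M,P)={\cal I}_h(M)\,{\cal J}_h\left({M\over2}+{P\over2M}\right){\cal J}_h\left({M\over2}-{P\over2M}\right),
\qquad F_h(M)=\int F_h(M,P)\,dP.
\label{joint}
\end{equation}

It remains to find ${\cal J}_h$. The Markov property gives $g(\nu,\cdot)=Kg(\nu+h,\cdot)$. For very negative $\nu$, iterate this until the argument lies in $(-1-h,-1]$, where $g\le E$ is bounded in $L^2$. This shows that $g(\nu,x)\le C_he^{\omega_1(h)\nu}$ for $\nu\le0$, uniformly in $x\ge0$. Hence
\begin{equation}
\hat g(z,x)=\int_{-\infty}^\infty e^{z\nu}g(\nu,x)\,d\nu,\qquad
\psi_h(z)=h^{-1/2}\hat g(z,0)
\end{equation}
exist for ${\rm Re}\,z>-\omega_1(h)$, and $\hat g=e^{-hz}K\hat g$.

I compare $\hat g$ with the second Airy function,
\begin{equation}
\pi{\rm Bi}(z+x)=\left(\int_0^\infty+{1\over2}\sum_\pm\int_{\infty e^{\pm2\pi i/3}}^0\right)e^{z\nu}E_\nu(x)\,d\nu .
\label{Bi}
\end{equation}
For $\nu\ge0$, the hitting probability of a Brownian motion with drift gives $1-S(\nu,x)\le e^{-2\nu x}$. On the two complex rays, ${\rm Re}\,\nu\le0$. It follows that $\varphi(x)=\pi{\rm Bi}(z+x)-\hat g(z,x)$ is bounded for $x\ge0$.

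Next, (\ref{step}) has integral one over the whole line, also for complex $\nu$. Inserting this in (\ref{Bi}) and shifting the contours by $h$ gives $e^{-hz}\int_{-\infty}^\infty K(x,y){\rm Bi}(z+y)dy={\rm Bi}(z+x)$. Therefore
\begin{equation}
\varphi=e^{-hz}K\varphi+\Gamma_z,\qquad
\Gamma_z(x)=\pi e^{-hz}\int_{-\infty}^0K(x,y){\rm Bi}(z+y)\,dy.
\end{equation}
Both $\Gamma_z$ and the image under $K$ of a bounded function are continuous and square integrable on $[0,\infty)$. So is $\varphi$, and
\begin{equation}
\psi_h(z)=h^{-1/2}\left\{\pi{\rm Bi}(z)-\left[(1-e^{-hz}K)^{-1}\Gamma_z\right](0)\right\}.
\label{psi}
\end{equation}

The function ${\cal J}_h$ is the inverse Laplace transform of (\ref{psi}), and the integral over $P$ in (\ref{joint}) is a convolution. This gives the main result: {\it for every $t>0$ and every $n\ge1$,}
\begin{equation}
F_h(M)=2M\,{\cal I}_h(M){\cal H}_h(M),\qquad
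{\cal H}_h(M)={1\over2\pi i}\int_{c-i\infty}^{c+i\infty}e^{-Mz}\psi_h^2(z)\,dz,
\label{main}
\end{equation}
{\it where $c>-\omega_1(h)$.} Thus (\ref{F}) becomes exact when $\omega_k$ is replaced by $\omega_k(h)$ and $1/{\rm Ai}$ by $\psi_h$. Through the factorization of \cite{fmp}, ${\cal I}_h$ and ${\cal J}_h$ also give the distributions of any number of neighboring aggregates.

The function $\psi_h$ can be characterized by the determinant alone. Indeed, $S(\nu,0)$ is the distribution function of the maximum of $-(P(\tau)+\tau^2)/2\tau$ over $\tau=h,2h,\dots$. I compute its density by summing over the point $\tau=M$ where the maximum is reached. At that point $Q(M)=0$, and $Q$ is positive at all the others. Equations (\ref{trace}) and (\ref{step}) then give
\begin{equation}
{\cal J}_h'(\nu)+\nu^2{\cal J}_h(\nu)=h\sum_{n\ge1}2M{\cal I}_h(M){\cal J}_h(\nu+M).
\label{Jeq}
\end{equation}
By induction on $j$, this implies that $e^{c\nu}{\cal J}_h^{(j)}(\nu)$ is bounded for all $j$ and all $c>-\omega_1(h)$. So $\psi_h$ is a Schwartz function on vertical lines, and the transform of (\ref{Jeq}) is the Schr\"odinger equation
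\begin{equation}
\psi_h''=[z+U_h(z)]\psi_h,\qquad\mbox{with}\quad {\cal H}_h(0)=1.
\label{schr}
\end{equation}
For the normalization, note that $S(\nu+jh,0)S(-\nu-jh,0)$ is the probability that the minimum of $P(\tau)+(\tau+\nu)^2$ over the multiples of $h$ is at $jh$. Summing over $j$ and integrating over $0<\nu<h$ gives $\int{\cal J}_h(\nu){\cal J}_h(-\nu)d\nu=1$.

Two solutions of (\ref{schr}) which are square integrable on a vertical line, together with their derivatives, have a Wronskian that is both constant and integrable. They are thus proportional, and (\ref{schr}) determines $\psi_h^2$. In the same way $1/{\rm Ai}$ is, up to a factor, the only such solution of $\psi''=(z+U)\psi$, where by the Hadamard product of Ai
\begin{equation}
U(z)=-2(\ln{\rm Ai})''(z)=\int_0^\infty2M{\cal I}(M)e^{-zM}dM.
\label{U0}
\end{equation}

I turn to the dependence on time. Let $W_k$ be a random walk with centered Gaussian steps of variance 2. Let $A_n(\lambda)$ be the probability, given $W_n=0$, that $W_k>\lambda k(n-k)$ for $0<k<n$. This is the probability that $n$ isolated particles have merged by time $t$. Taking $\nu=-M/2$ in (\ref{step}) and using (\ref{trace}), one gets
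\begin{equation}
u_n(\lambda):=2n\lambda\,{\rm Tr}\,K^n=\sqrt{n/\pi}\;e^{\lambda^2n^3/12}A_n(\lambda).
\end{equation}
Exactly one cyclic shift of a bridge is positive, so $A_n(0)=1/n$. Dropping the term $h(x+y)/2$ in (\ref{K}) then bounds $K^n(0,0)$, and
\begin{equation}
u_n(0)=(\pi n)^{-1/2},\qquad 0<u_n(\lambda)\le(\pi n)^{-1/2}e^{n\lambda^2/12}.
\label{apriori}
\end{equation}

The derivative $-A_n'$ is the density of $\min_kW_k/k(n-k)$. Let the minimum be reached at $k$, and put $l=n-k$. The variable $W_k$ has conditional variance $2kl/n$. Given $W_k=\lambda kl$, the two sides are independent bridges, subject to the constraints which define $A_k$ and $A_l$. Hence
$$
A_n'=-\sum_{k+l=n}\sqrt{nkl/4\pi}\;e^{-\lambda^2nkl/4}A_kA_l .
$$
Since $3nkl=n^3-k^3-l^3$, this is
\begin{equation}
{du_n\over d\lambda}={\lambda n^3\over6}u_n-{n\over2}\sum_{k=1}^{n-1}u_ku_{n-k}.
\label{ode}
\end{equation}
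Multiply by $e^{-nx}$ and sum over $n$, for $x>\lambda^2/12$. {\it The function $q=-2\partial_x^2\ln\det(1-e^{-x}K)=\lambda^{-1}\sum_nu_ne^{-nx}$ solves the cylindrical KdV equation}
\begin{equation}
q_T+{q\over2T}-6qq_x+q_{xxx}=0,\qquad T={\lambda^2\over12}={m^3\over12\,t^2}.
\label{kdv}
\end{equation}

The system (\ref{ode}) is triangular, and $A_n(\infty)=0$ for $n\ge2$. All the traces thus follow by quadratures from $u_1=\pi^{-1/2}e^{\lambda^2/12}$:
\begin{equation}
u_n(\lambda)={n\over2}\int_\lambda^\infty e^{n^3(\lambda^2-\lambda'^2)/12}\sum_{k=1}^{n-1}u_k(\lambda')u_{n-k}(\lambda')\,d\lambda'.
\end{equation}
For instance, $u_2=(2\pi)^{-1/2}e^{2\lambda^2/3}\,{\rm erfc}(\lambda/\sqrt2)$.

I now derive the long time behavior. From here on $\lambda\le\lambda_0$, a small fixed number, and the constants $C$, $N$ and those implied by $O(\cdot)$ do not depend on $n$ or $\lambda$. With $\zeta$ the Riemann function, put
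\begin{equation}
b=-{\zeta(1/2)\over\sqrt\pi}\simeq0.824,\qquad
\kappa=-{\zeta(-1/2)\over2\sqrt\pi}\simeq0.0586,\qquad
\eta=1+\kappa\lambda,\qquad\alpha=\eta^{2/3},
\end{equation}
\begin{equation}
r_n={n\over2}-{n\over2\pi}\sum_{k=1}^{n-1}{1\over\sqrt{k(n-k)}}-{bn+\kappa\over\sqrt{\pi n}}.
\label{rn}
\end{equation}
I shall prove that, for all $n\ge1$,
\begin{eqnarray}
2M{\cal I}_h(M)&=&e^{b\sqrt hM}\left[2M{\cal I}(M/\alpha)+hr_n\right]+O(h^{5/2}e^M),
\label{estI}\\
{\cal H}_h(M)&=&e^{-b\sqrt hM}\left[{\cal H}(M/\alpha)+O(h^{5/2}e^{-2M})\right].
\label{estH}
\end{eqnarray}

The continuous counterpart of $u_n$ is
$$
w(x,\mu)=2\mu x\,{\cal I}(\mu^{2/3}x)=x^{-1/2}f(\mu x^{3/2}).
$$
The Darling--Louchard formula \cite{janson} states that $f(s)=\pi^{-1/2}\langle e^{-\sqrt2s{\cal A}}\rangle$, where ${\cal A}$ is the area of the standard Brownian excursion. This area has mean $\sqrt{\pi/8}$ and moments of all orders. Hence $f(0)=\pi^{-1/2}$, $f'(0)=-1/2$, and every derivative of $f$ is bounded for $s\ge0$. The Airy equation implies $U'''=6UU'+4zU'+2U$. By (\ref{U0}), this is the Laplace transform of the first of the relations
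\begin{equation}
w_\mu={\mu x^3\over6}w-{x\over2}\,w*w,\qquad 2xw_x=-w+3\mu w_\mu,
\label{weq}
\end{equation}
where $*$ is the convolution in $x$. The second relation expresses self-similarity.

To compare sums with integrals I use the following form of Navot's extension of the Euler--Maclaurin formula \cite{navot}. Suppose that $G(x)=\gamma_0x^{-1/2}+\gamma_1x^{1/2}+\gamma_2x+\tilde G(x)$ with $|\gamma_i|\le B$. Suppose also that, for $j\le3$, $|\tilde G^{(j)}|\le Bx^{3/2-j}$ when $x\le1$ and $|G^{(j)}|\le Be^{-x}$ when $x\ge1$. Then, for $\epsilon\le1$,
\begin{equation}
\epsilon\sum_{k\ge1}G(k\epsilon)=\int_0^\infty G\,dx+\zeta(1/2)\gamma_0\epsilon^{1/2}+\zeta(-1/2)\gamma_1\epsilon^{3/2}-{\gamma_2\over12}\epsilon^2+O(B\epsilon^{5/2}).
\label{EM}
\end{equation}
For $G=x^\gamma e^{-x}$ with $\gamma=\pm1/2$ or $1$, this follows from the classical expansion $\sum_kk^\gamma e^{-k\epsilon}=\Gamma(\gamma+1)\epsilon^{-\gamma-1}+\sum_j\zeta(-\gamma-j)(-\epsilon)^j/j!$. After subtracting these three functions one may assume $\gamma_i=0$. The ordinary Euler--Maclaurin formula of third order on $[\epsilon,\infty)$ then gives (\ref{EM}).

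Write $w_k=w(k,\mu)$, $s=\mu n^{3/2}$ and $\phi(x)=x^{-1/2}f(sx^{3/2})$. Apply (\ref{EM}) with $\epsilon=1/n$ to $G=2\chi(x)\phi(x)\phi(1-x)$ and to $\partial_sG$. Here $\chi$ is a smooth cutoff, equal to one for $x\le1/3$, with $\chi(x)+\chi(1-x)=1$. In both cases $B\le C(1+s)^N$, so that
\begin{equation}
\sum_{k=1}^{n-1}w_kw_{n-k}=\left[w*w-2bw+4\kappa w_x+{\mu\over12}w\right]_{x=n}+{\cal E}_n(s),
\quad|{\cal E}_n|+|{\cal E}_n'|\le{C(1+s)^N\over n^{5/2}}.
\label{conv}
\end{equation}
At $\mu=0$ this shows that $r_n=-{1\over2}n{\cal E}_n(0)=O(n^{-3/2})$.

The sum of the $r_n$ is also needed. With $\Lambda(p)=\sum_n(\pi n)^{-1/2}e^{-np}=p^{-1/2}-b+2\kappa p+\cdots$, Eq.~(\ref{rn}) gives $\sum_nr_ne^{-np}={1\over2}\sum_nne^{-np}+(\Lambda+b)\Lambda'-\kappa\Lambda$. The singular terms cancel as $p\to0$, leaving
\begin{equation}
\sum_{n\ge1}r_n=\kappa b-{1\over24}.
\label{rsum}
\end{equation}

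Take now $\mu=\lambda/\eta$ and the trial solution $\tilde u_n=e^{b\lambda n}(\eta w_n+\lambda r_n)$. Let $Z_n$ be the left side of (\ref{ode}) minus its right side, evaluated on $\tilde u$. From (\ref{weq}), (\ref{conv}) and (\ref{rsum}),
\begin{eqnarray}
e^{-b\lambda n}Z_n&=&\kappa(1-\eta^2)w_n+(\eta^{-1}-\eta^2+3\kappa\eta\lambda)\,nf'(s)
+{n\over2}\left[\eta^2{\cal E}_n(s)-{\cal E}_n(0)\right]\nonumber\\
&&+\,n\lambda\eta\left[\sum_{k<n}r_kw_{n-k}-w_n\sum_{k\ge1}r_k\right]
+\left(bn-{\lambda n^3\over6}\right)\lambda r_n+{n\lambda^2\over2}\sum_{k<n}r_kr_{n-k}.
\end{eqnarray}
The coefficient of $nf'(s)$ is $O(\lambda^2)$. The second square bracket is $O((1+s)/n)$, as is seen by splitting the sums at $k=n/2$ and using $|w_x|\le C(1+s)n^{-3/2}$ on $[n/2,n]$. Since $\lambda n^{3/2}=\eta s=M^{3/2}$, every term is $O(\lambda(1+s)^N)$. Together with (\ref{apriori}), this gives, for $\lambda_0$ small,
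\begin{equation}
|Z_n|\le C\lambda e^M,\qquad u_n+|\tilde u_n|\le Cn^{-1/2}e^{M/2}.
\label{res}
\end{equation}

The difference $\delta_n=u_n-\tilde u_n$ vanishes at $\lambda=0$ and obeys
\begin{equation}
{d\delta_n\over d\lambda}-{\lambda n^3\over6}\delta_n=-{n\over2}\sum_{k<n}(u_k+\tilde u_k)\delta_{n-k}-Z_n.
\label{delta}
\end{equation}
Fix $M_0\ge4$. As long as $M\le M_0$, one has $|\delta_k'|\le C(M_0)(\lambda+n^{3/2}\max_{j\le n}|\delta_j|)$ for all $k\le n$. Gronwall's lemma then gives $|\delta_n|\le C'(M_0)\lambda^2$.

For $M>M_0$ one must integrate in the opposite direction. Let $\Delta$ be the supremum of $|\delta_n|/(\lambda^2e^M)$ over $0<\lambda\le\lambda_0$ and $n\le n_{\max}$. It is finite by the previous step. By (\ref{res}) and $\sum_kk^{-1/2}e^{-kh/2}\le Ch^{-1/2}$, the right side of (\ref{delta}) is at most $C\lambda(1+M\Delta)e^M$ in modulus. Also $|\delta_n(\lambda_0)|\le C\lambda_0^2e^{M_1}$, where $M_1=n\lambda_0^{2/3}$. Integrating (\ref{delta}) from $\lambda_0$ down to $\lambda$, with $\lambda^2=M^3/n^3$, gives
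$$
|\delta_n|\le{Ce^{M^3/12}\over n^3}\left[M_1^3e^{M_1-M_1^3/12}+\int_M^\infty(1+x\Delta)x^2e^{x-x^3/12}dx\right]
\le C\lambda^2e^M\left(1+{\Delta\over M_0^2}\right).
$$
Here I used that $x^3e^{x-x^3/12}$ decreases for $x\ge4$, and $C$ is independent of $M_0$. Choosing $M_0^2\ge2C$ bounds $\Delta$ independently of $n_{\max}$. Since $u_n=2\sqrt hM{\cal I}_h(M)$, this proves (\ref{estI}).

To obtain (\ref{estH}), set $z=b\sqrt h+\hat z/\alpha$ with $\hat z=3+iy$, and write $\langle y\rangle=(1+y^2)^{1/2}$. Insert (\ref{estI}) in (\ref{U}). For the main term, use (\ref{EM}) with $\epsilon=h/\alpha$ and $G=2x{\cal I}(x)e^{-\hat zx}$. For the next one, use (\ref{rsum}) and $\sum_n|r_n(e^{-n\epsilon\hat z}-1)|\le C|\epsilon\hat z|^{1/2}$. This gives
$$
U_h(z)=\alpha^2U(\hat z)-b\eta\sqrt h+2\kappa\lambda\sqrt\alpha\,\hat z+{h^2\over24}+h^2\left(\kappa b-{1\over24}\right)+O(h^{5/2}\langle y\rangle^N).
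$$
The constant terms add up to $-b\sqrt h$. As $\alpha^3=1+2\kappa\lambda+O(\lambda^2)$, one finds
\begin{equation}
z+U_h(z)=\alpha^2[\hat z+U(\hat z)]+O(h^{5/2}\langle y\rangle^N).
\label{pot}
\end{equation}
Let $\Psi_h(y)=\alpha^{-1/2}\psi_h(z)$, $\Psi_0(y)=1/{\rm Ai}(\hat z)$ and $L=d^2/dy^2+\hat z+U(\hat z)$. Then $L\Psi_0=0$, while (\ref{schr}) and (\ref{pot}) give $|L\Psi_h|\le Ch^{5/2}\langle y\rangle^N|\Psi_h|$.

For a Schwartz function $\Psi$ and $1/2\le\gamma\le1$, one has in $L^2$ norm
\begin{equation}
\|\langle y\rangle^{j+1}\Psi\|+\|\langle y\rangle^j\Psi'\|\le C_j\left(\|\langle y\rangle^j(\Psi''+i\gamma y\Psi)\|+\|\langle y\rangle^j\Psi\|\right).
\label{energy}
\end{equation}
To see this, integrate $\Psi''+i\gamma y\Psi$ against $\langle y\rangle^{2j}\bar\Psi$ and take the real part, which bounds the second term on the left. Then integrate against $y\langle y\rangle^{2j}\bar\Psi$ and take the imaginary part, which bounds the first.

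This inequality is used twice. First, $U_h$ is uniformly bounded on our line by (\ref{apriori}). Induction on $j$ with $\gamma=\alpha^{-3}$ thus gives $\|\langle y\rangle^N\Psi_h\|\le C\|\Psi_h\|$, and so $\|L\Psi_h\|\le Ch^{5/2}\|\Psi_h\|$. Second, $\|\Psi\|\le C\|L\Psi\|$ for all Schwartz $\Psi$ orthogonal to $\Psi_0$. Otherwise, there would be a normalized sequence of such functions with $L\Psi\to0$. By (\ref{energy}) with $j=0$ and Rellich's criterion, a subsequence would converge to a nonzero solution of $L\Psi=0$, orthogonal to $\Psi_0$, with $\Psi$ and $\Psi'$ in $L^2$. This contradicts the uniqueness noted before (\ref{U0}).

It follows that $\Psi_h=c_h(\Psi_0+O(h^{5/2}))$ in $L^2$ for some constant $c_h$. The normalizations ${\cal H}_h(0)={\cal H}(0)=1$ force $c_h^2=1+O(h^{5/2})$. Hence $\int|\Psi_h^2-\Psi_0^2|dy=O(h^{5/2})$, and (\ref{main}) yields (\ref{estH}).

The exponential factors cancel in the product of (\ref{estI}) and (\ref{estH}). Uniformly in $n\ge1$,
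\begin{equation}
F_h(M)=\alpha F(M/\alpha)+hr_n{\cal H}(M/\alpha)+O(h^{5/2}M^{-1/2}e^{-M/2}).
\label{global}
\end{equation}
In the original variables this reads as follows. {\it Let $t_0=\kappa m^{3/2}$. For fixed $m$ and $t\to\infty$, uniformly for $1\le n\le{\rm const}\times t^{2/3}$,}
\begin{equation}
p_n(t)={m^2\over(t+t_0)^{4/3}}\,F\left({nm\over(t+t_0)^{2/3}}\right)
\left[1+\left(2\kappa+\sqrt{\pi n}\,r_n\right){m^{3/2}\over t}+O(t^{-5/3})\right].
\label{shift}
\end{equation}
Apart from the term $\sqrt{\pi n}\,r_n=O(1/n)$, the first correction amounts to a shift of the origin of time and a change of amplitude.

One might have expected a much larger error. A discrete barrier is known to act like a continuous one displaced by $b\sqrt h\propto t^{-1/3}$ \cite{sieg}, and a correction of this order has been found for the distribution of excursion areas \cite{sm}. It is present in both ${\cal I}_h$ and ${\cal H}_h$, but drops out of their product. It does survive in the total number of aggregates. Summing (\ref{global}) with the help of (\ref{EM}) gives
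\begin{equation}
\sum_{n\ge1}p_n(t)={m\over t^{2/3}}\int_0^\infty F(M)\,dM-b\,{m^{3/2}\over t}+O(t^{-5/3}).
\end{equation}

Large masses behave differently. Written as a convolution, ${\cal H}_h$ is
\begin{equation}
{\cal H}_h(M)={e^{-M^3/12}\over h}\int_{-\infty}^\infty e^{-Mv^2}S(M/2+v,0)\,S(M/2-v,0)\,dv .
\label{Hconv}
\end{equation}
Since $S(\nu,0)\to1$ as $\nu\to\infty$, one has at any fixed time
\begin{equation}
F_h(M)\sim{2\sqrt\pi\over h}M^{1/2}e^{-\omega_1(h)M-M^3/12},\qquad M\to\infty.
\end{equation}
By contrast ${\cal H}(M)\sim\sqrt\pi M^{3/2}e^{-M^3/12}$ \cite{f,fm}, so that $F$ has the prefactor $M^{5/2}$.

The change occurs when $\theta=\sqrt hM=nm^{3/2}/t$ is of order one. {\it As $t\to\infty$, uniformly for $1\le n\le{\rm const}\times t$,}
\begin{equation}
{F_h(M)\over F(M)}=R(\theta)+o(1),\qquad
R(\theta)={1\over\theta^2}\exp\left(b\theta-\sum_{k\ge1}{1\over k}\,{\rm erfc}{\theta\sqrt k\over2}\right).
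\label{cross}
\end{equation}
To prove this, let $\sigma(\theta)$ be the probability that $W_k+\theta k>0$ for all $k\ge1$. Spitzer's formula \cite{feller} gives $R=e^{b\theta}\sigma^2/\theta^2$. It is known \cite{cp} that, for small $\theta$,
\begin{equation}
\sigma(\theta)^2=\theta^2\exp\left(-b\theta+\kappa\theta^3/6+O(\theta^5)\right).
\label{CP}
\end{equation}
In particular $\sigma(\theta)/\theta$ is continuous and positive on $[0,\infty)$, and $R(0)=1$. For bounded $M$, (\ref{cross}) follows from (\ref{shift}). It is thus enough to consider sequences with $h\to0$, $M\to\infty$ and $\theta$ bounded.

For the factor ${\cal I}_h$, put $x_k=\omega_k(h)+b\sqrt h>0$. Equation (\ref{estI}) gives $\sum_ke^{-Mx_k}={\cal I}(M/\alpha)+O(h^{5/2}e^M)$ for $M\ge1$. By the continuity theorem for Laplace transforms, $x_k\to\omega_k$ for every $k$. Since $\omega_2>4$, the terms with $k\ge2$ add up to $O(e^{-4M})$ for $M\ge2$. Choosing $M$ within $h$ of ${1\over2}\ln(1/h)$, and using $\omega_1<2.4$, one gets $x_1=\omega_1+O(h^{4/5})$. Along our sequences $M=O(h^{-1/2})$, and therefore ${\cal I}_h(M)\sim e^{b\theta}{\cal I}(M)$.

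For the factor ${\cal H}_h$, note that $S(\nu,0)$ is the probability that $W_k+2\nu\sqrt h\,k+\lambda k^2>0$ for all $k\ge1$. For $\nu>0$ it satisfies
\begin{equation}
\sigma(2\nu\sqrt h)\le S(\nu,0)\le\sigma((2\nu+1)\sqrt h)+\sqrt h.
\label{sandwich}
\end{equation}
The lower bound is immediate. For the upper bound, $\lambda k^2\le\sqrt h\,k$ when $k\le\ell=\lfloor1/h\rfloor$, so the walk with drift $(2\nu+1)\sqrt h$ must stay positive for $\ell$ steps. It then either stays positive forever or first becomes negative later. At such a first passage, its likelihood ratio with respect to the driftless walk is at most one. The second event is thus no more likely than the positivity of the driftless walk for $\ell$ steps, which has probability ${2\ell\choose\ell}4^{-\ell}\le\sqrt h$ \cite{feller}.

By (\ref{sandwich}) and the monotonicity of $S$ in $\nu$, the ratio $S(M/2\pm v,0)/\sigma(\theta)$ tends to one uniformly for bounded $v$, and is at most $C(1+|v|)$ for all $v$. Then (\ref{Hconv}) gives ${\cal H}_h(M)\sim{\cal H}(M)\sigma^2/\theta^2$, which completes the proof of (\ref{cross}).

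Since $R(\theta)\sim e^{b\theta}/\theta^2$ for large $\theta$, the scaling form underestimates the number of such aggregates by an unbounded factor. For small $\theta$, (\ref{CP}) gives $\ln R\simeq\kappa\theta^3/6$. This is the effect of the time shift $t_0$ on the factor $e^{-M^3/12}$, and provides an independent check of the value of $t_0$.

The derivation uses both the Maxwellian momenta and the regular spacing, through the identity (\ref{step}). For other uncorrelated initial states I expect the same limit (\ref{F}) with different corrections, but this is not proved here.

In summary, the mass distribution of ballistic aggregation has been found at all times in terms of a single explicit kernel, whose determinant solves the cylindrical KdV equation. Frachebourg's formula is the self-similar limit of this solution. It is accurate to relative order $1/t$ from single particles up to typical masses, remains asymptotically correct for all masses $o(t)$, and must be multiplied by $R$ for masses of order $t$.

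\end{document}
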